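\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,textwidth=14.5cm,textheight=23cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\step}[1]{\medskip\par\noindent\textsc{#1.}\ }
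\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Classification of Janson-Sobolev spaces]{The isomorphic classification of Janson-Sobolev spaces with the Dunford-Pettis property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Janson-Sobolev space $Z_V$ consists of the integrable martingales whose increments lie in a fixed matrix space $V$. We determine when two such spaces with the Dunford-Pettis property are isomorphic. Our main result shows that $Z_V$ embeds complementably into $Z_{V'}$ precisely when each indecomposable summand of $V$ can be simulated by $V'$ through measure preserving maps. For scalar martingales we derive a unique normal form. In particular, the Banach space $Z_V$ determines almost every $V\subseteq\R^q_0$ up to a permutation of the coordinates. We also show that, for $d\ge2$, the Sobolev space $W^{1,1}((0,1)^d)$ has continuum many non-isomorphic complemented Janson-Sobolev subspaces, but is complemented in no Janson-Sobolev space.
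\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A martingale model can reproduce a classical function space exactly: by B.~Maurey's theorem~\cite{Maurey}, dyadic and classical $H^1$ are isomorphic. For the Sobolev space $W^{1,1}$, a family of models was proposed by R.~Ayoush, D.~M.~Stolyarov, and M.~Wojciechowski~\cite{ASW}, building on S.~Janson~\cite{Janson}. One fixes a space $V$ of $l\times q$ matrices with mean zero rows, and considers the space $Z_V\subseteq L^1$ of $q$-adic martingales all of whose increments belong to $V$.

K.~Kazaniecki and R.~Lechner~\cite{KL} named these \emph{Janson-Sobolev spaces} and began to study their Banach space structure. They proved factorization theorems for diagonal operators and showed that $L^1$, $H^1$ and $L^1\oplus H^1$ occur among them. They also showed that a space all of whose canonical projections are bounded is isomorphic either to $H^1$ or to a space $Z_{\spn\{h\}}$ with $h\in\R^q_0$. The latter consists of the $L^1$ martingale transforms of the random walk with step $h$.

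For $h=(1,1,-1,-1)$ this is the span of the even Haar levels, which is not isomorphic to $L^1$ by T.~Speckhofer's solution~\cite{Speckhofer} of a problem of G.~Schechtman. J.~Pham~\cite{Pham1} extended that result to the constraints satisfying the second structural condition of~\cite{ASW}. He also proved that $Z_V$ has the Dunford-Pettis property if and only if $V$ is spanned by rank-one matrices. This class contains all scalar constraints.

These results distinguish finitely many isomorphic types. They leave two basic questions open. When do two constraints give isomorphic spaces? And is one of the models isomorphic to $W^{1,1}$?

We answer the first question for all Janson-Sobolev spaces with the Dunford-Pettis property (see Theorem~\ref{A}). The answer is rigid: an arbitrary isomorphism produces measure preserving maps which intertwine the two constraints. For scalar martingales we turn this into a complete invariant, which is a finite set of prime constraints (see Theorem~\ref{B}). For instance, the Banach space $Z_{\spn\{h\}}$ remembers the distribution of the non-zero values of $h$ up to scaling, as soon as there are at least three of them. The second question has a negative answer (see Theorem~\ref{C}). The precise statements need some notation and are given in Section~\ref{sec:main}.

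\section{Preliminaries}

In this section we define constraints, simulations and prime constraints. All spaces are real, and we only consider the $L^1$-norm. It is convenient to admit non-uniform weights on the digits.

\subsection{Constraints and their spaces}

A \emph{constraint} consists of a finite set $\Xi$ with at least two points, a probability $p$ on $\Xi$ of full support, and a subspace $V$ of the space $L^2_0(p;\R^l)$ of mean zero functions. We refer to it simply as $V$, and write $U$ for the orthogonal complement of $V$ in $L^2_0(p;\R^l)$. The constraint is \emph{scalar} if $l=1$. Objects belonging to a second constraint $V'$ carry a prime.

Let $\Omega=\Xi^{\mathbb N}$, with product measure $|\cdot|$ and digits $x_1,x_2,\dots$. We denote the cylinders of length $n$ by $\cA_n$, the one containing $x$ by $Q_n(x)$, and the corresponding conditional expectation by $\E_n$. A cylinder is identified with $\Omega$ by deleting its initial digits. If $x_1,\dots,x_{n-1}$ are frozen, then $\E_nf-\E_{n-1}f$ is a mean zero function of $x_n$. We call it the \emph{increment} $d_nf\in L^2_0(p;\R^l)$.

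\begin{dfn}
The space $Z_V$ consists of all mean zero $f\in L^1(\Omega;\R^l)$ whose increments all belong to $V$. For uniform $p$, this is the Janson-Sobolev space $Z_V(L^1)$ of~\cite{KL}.
\end{dfn}

A linear map $L$ between spaces of increments defines the \emph{Janson operator} $T_L$ by $d_nT_Lf=Ld_nf$ and $\E T_Lf=0$. It is bounded on $L^2$. We write $P_V$ both for the orthogonal projection onto $V$ and for its Janson operator.

\begin{rem}\label{rem:l1}
Using disjoint cylinders, one finds a complemented copy of $\ell^1(Z_V)$ in $Z_V$. Hence $Z_V\simeq\ell^1(Z_V)$, as in~\cite[Remark~2.8]{KL}. By Pe\l czy\'nski's decomposition method, $Z_V\simeq Z_{V'}$ as soon as each space embeds complementably into the other.
\end{rem}

For $w\in\R^l$, put $V_w=\{h\in L^2_0(p):w\otimes h\in V\}$. The \emph{wave cone} of $V$ is
\[
\Lambda_V=\{w\in\R^l:V_w\ne0\}.
\]
It is an algebraic set, since it is where the map $h\mapsto P_U(w\otimes h)$ fails to be injective. We write $V^\circ$ for the span of the \emph{rank-one elements} $w\otimes h$ of $V$. By~\cite[Theorem~5.2]{Pham1}, a Janson-Sobolev space has the Dunford-Pettis property if and only if $V=V^\circ$.

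We call $V\neq0$ \emph{indecomposable} if $0$ and $\Id$ are the only projections $c$ on $\R^l$ with $cV\subseteq V$. Every non-zero constraint is a direct sum of indecomposable ones, with values in independent subspaces of $\R^l$, and $Z_V$ splits accordingly.

\begin{rem}\label{rem:fitting}
Let $V$ be indecomposable, and let $c$ be a matrix with $cV\subseteq V$. The projection onto the generalized kernel of $c$ is a polynomial in $c$, so $c$ is nilpotent or invertible. In particular, $c$ is invertible if its action on $V$ has non-zero trace.
\end{rem}

\subsection{Simulations}

\begin{dfn}\label{dfn:sim}
Let $b\colon\R^l\to\R^{l'}$ and $a\colon\R^{l'}\to\R^l$ be linear maps with $ab=\Id$. The \emph{defect} of a measurable map $\xi\colon\Omega'\to\Xi$ is
\[
\df(\xi)=\sum_v\|P_{U'}(b\,v\circ\xi)\|_2^2+\sum_u\|P_{V'}(a^*u\circ\xi)\|_2^2,
\]
where $v$ and $u$ run through orthonormal bases of $V$ and $U$. We say that $V'$ \emph{simulates} $V$, and write $V\preceq V'$, if for some such $a,b$ there are maps $\xi_m$ whose laws tend to $p$ and whose defects tend to $0$.
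\end{dfn}

Thus one digit of $V$ is produced from many digits of $V'$, in such a way that admissible increments stay admissible and forbidden increments stay forbidden. For scalar constraints we may take $a=b=1$.

\begin{rem}\label{rem:finitary}
Changing $\xi_m$ on a small set has a small effect on its defect. We may therefore assume that $\xi_m$ depends on finitely many digits. Alternatively, after reassigning countably many cylinders, we may assume that its law is exactly $p$ and that it is determined at an almost surely finite stopping time.
\end{rem}

The \emph{concatenation} $V_1*V_2$ of two $\R^l$-valued constraints lives on $(\Xi_1\times\Xi_2,p_1\otimes p_2)$. It is spanned by the functions $v_1(s_1)$ and $g(s_1)v_2(s_2)$, where $v_i\in V_i$ and $g$ is arbitrary. Its orthogonal complement is $U_1*U_2$.

\begin{lem}\label{lem:concat}
Consider only simulations with $a=b=\Id$. Then $\preceq$ is transitive, and $V_1*V_2\preceq V'$ if and only if $V_1\preceq V'$ and $V_2\preceq V'$.
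\end{lem}

\begin{proof}
The coordinate maps show that $V_1,V_2\preceq V_1*V_2$. If $V'$ simulates $V_1$ and $V_2$, run the two simulations on consecutive blocks of digits. This simulates $V_1*V_2$, because $P_{V'}(gf)=gP_{V'}f$ whenever $g$ depends on the first block and $f$ is a mean zero function of the second.

Now suppose that $\xi\colon\Omega'\to\Xi$ depends on $n$ digits and that $V'\preceq V''$. Let $(\xi'_m)$ simulate the $n$-fold concatenation of $V'$ by $V''$. The laws and defects of $\xi\circ\xi'_m$ converge to those of $\xi$. This proves transitivity.
\end{proof}

\subsection{Prime constraints}

Let $V$ be scalar. We call it \emph{proper} if $V\ne0$ and $U\ne0$. We identify two scalar constraints if a measure preserving bijection of the underlying sets carries one onto the other.

\begin{dfn}
A non-empty set $S\subseteq\Xi$ is a \emph{module} if, whenever $v+u$ is constant on $S$ for some $v\in V$ and $u\in U$, both $v$ and $u$ are constant on $S$. Equivalently, $P_V$ preserves the space of mean zero functions supported in $S$. The constraint is \emph{prime} if $\#\Xi\ge3$ and its only modules are $\Xi$ and the singletons.
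\end{dfn}

These are the modules, in the sense of T.~Gallai~\cite{Gallai}, of the complete graph on $\Xi$ labelled by the kernel of $P_V$. A non-trivial module $S$ splits $V$ into two smaller constraints. The first, $V|S$, consists of the elements of $V$ supported in $S$, and lives on $S$ with the conditional measure. The second, $V/S$, consists of the elements of $V$ that are constant on $S$, and lives on $\Xi$ with $S$ collapsed to a point. Repeated splitting ends with primes and two-point constraints, which we call the \emph{factors} of $V$.

Let $V_\emptyset=\spn\{(1,1,-1,-1)\}\subseteq\R^4_0$. This is the concatenation of the full and the zero constraint on two points. For a finite set $\cP$ of primes, let $V_\cP$ be the concatenation of $V_\emptyset$ and the members of $\cP$, in any order. We call $\cP$ \emph{irredundant} if no $V\in\cP$ is simulated by $V_{\cP\setminus\{V\}}$.

\section{Main results}\label{sec:main}

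If $V\neq0$ contains no rank-one element, then $Z_V\simeq H^1$ as a consequence of Janson's work (see~\cite{Janson}, \cite[Theorem~6.4]{KL} and~\cite[Section~2]{Pham1}). In that case the Banach space forgets the constraint. Our first theorem describes the opposite case.

\begin{mainthm}\label{A}
Let $V$ and $V'$ be non-zero constraints spanned by their rank-one elements. Then $Z_V$ is isomorphic to a complemented subspace of $Z_{V'}$ if and only if $V'$ simulates each indecomposable summand of $V$. The two spaces are isomorphic if and only if this holds in both directions.

If moreover $V$ and $V'$ are indecomposable and $Z_V\simeq Z_{V'}$, then $l=l'$ and an invertible linear map carries $\Lambda_V$ onto $\Lambda_{V'}$.
\end{mainthm}

Sufficiency follows from a construction of Gamlen-Gaudet type in Section~\ref{sec:fact}. The difficulty lies in the necessity. Operators on $L^1$ have kernels, and N.~J.~Kalton~\cite{Kalton} showed how their atoms detect complemented copies of $L^1$; see also~\cite{GKL} for subspaces and quotients. An operator on $Z_V$, however, need not extend to $L^1$.

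In Section~\ref{sec:loc} we construct kernels for the action of an operator on weakly null sequences. The tool is the Young measure, as in D.~J.~Aldous~\cite{Aldous}; Young measures were recently used to derive martingale inequalities from operators on Sobolev spaces by J.~Pham~\cite[Lemma~3.1]{Pham2}. If $AB=\Id$, the two kernels have a common atom, which defines a point map $\pi\colon\Omega'\to\Omega$. Along $\pi$, both operators become martingale transforms. A version of Ornstein's non-inequality, proved in Section~\ref{sec:riesz}, forces these transforms to be matrices. The digits of $\pi$ then form a simulation.

For scalar constraints we can solve the simulation problem completely.

\begin{mainthm}\label{B}
For each proper scalar constraint $V$ there is exactly one irredundant finite set $\cP(V)$ of primes such that $Z_V\simeq Z_{V_{\cP(V)}}$. It is obtained from the prime factors of $V$ by successively discarding redundant ones, and $\cP(V)=\{V\}$ if $V$ is prime. Consequently, for proper scalar constraints,
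\[
Z_V\simeq Z_{V'}\quad\text{if and only if}\quad \cP(V)=\cP(V').
\]
\end{mainthm}

The proof, in Section~\ref{sec:scalar}, follows the conditional law of the simulated digit. This martingale is confined to an algebraic set on which, for a prime constraint, it cannot move in small steps.

The following consequences concern uniform weights. Together with \cite[Theorems~6.1 and~6.4]{KL}, they complete the classification of the spaces with Property~IIA or~IIB.

\begin{cor}\label{cor}
\begin{enumerate}[(i)]
\item Let $q,q'\ge3$, and let $h\in\R^q_0$, $h'\in\R^{q'}_0$ be non-zero. Then $Z_{\spn\{h\}}\simeq Z_{\spn\{h'\}}$ if and only if either both vectors take exactly two non-zero values, or the laws of $h$ on $\{h\ne0\}$ and of $ch'$ on $\{h'\ne0\}$ agree for some $c\neq0$. In particular, the vectors $(1,t,-1-t)$, $0<t<1$, give pairwise non-isomorphic spaces.
\item Let $1\le r\le q-2$. For almost every $r$-dimensional $V\subseteq\R^q_0$, the only $V'\subseteq\R^q_0$ with $Z_{V'}\simeq Z_V$ are the coordinate permutations of $V$.
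\item An arbitrary $V\subseteq\R^{l\times q}_0$ satisfies $Z_V\simeq L^1$ if and only if $V=W\otimes\R^q_0$ for a non-zero subspace $W\subseteq\R^l$.
\end{enumerate}
\end{cor}

Finally, we compare the models with the Sobolev space. Let $\Theta=(\theta_1,\dots,\theta_m)$ be pairwise non-parallel unit vectors in $\R^d$, repeated periodically. Let $Z_\Theta\subseteq L^1$ be the space of mean zero dyadic martingales whose $n$-th difference is parallel to $\theta_n$. This is a Janson-Sobolev space with $q=2^m$. We call $\Theta$ \emph{connected} if it is not contained in the union of two complementary proper subspaces.

\begin{mainthm}\label{C}
Let $d\ge2$.
\begin{enumerate}[(i)]
\item Each $Z_\Theta$ is isomorphic to a complemented subspace of $W^{1,1}((0,1)^d)$.
\item For connected $\Theta,\Theta'$, we have $Z_\Theta\simeq Z_{\Theta'}$ if and only if the two sets of directions are projectively equivalent. Thus \textup{(i)} provides continuum many isomorphic types.
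\item $W^{1,1}((0,1)^d)$ is not isomorphic to a complemented subspace of $Z_{V'}$ for any constraint $V'$.
\end{enumerate}
\end{mainthm}

We do not classify the spaces lying between the Dunford-Pettis case and $H^1$.

\begin{question}
Which invariants classify the spaces $Z_V$ with $0\ne V^\circ\ne V$?
\end{question}

\section{Factorization operators}\label{sec:fact}

In this section we turn simulations into complemented embeddings. The scheme goes back to~\cite{GG}. Here the conditional expectation does not preserve the constraint, so it has to be corrected. We do this with decreasing cut-off functions, which make the errors telescope.

\begin{thm}\label{thm:transfer}
Let $V$ be a constraint, $\mu$ a probability measure, $Y\subseteq L^1(\mu;\R^{l'})$ a closed subspace, $ab=\Id$, and $\kappa\ge0$. Suppose that for each $0<\delta<1$ there are independent random variables $\xi_1,\xi_2,\dots$ with law $p$ and functions $1\ge\phi_0\ge\phi_1\ge\dots\ge0$ with the following properties. For all $j\ge1$, all atoms $I$ of $\cG_{j-1}=\sigma(\xi_1,\dots,\xi_{j-1})$, and all $v,u$ in fixed orthonormal bases of $V,U$:
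\begin{enumerate}[(C1)]
\item $\dist(\one_I\,bv(\xi_j),Y)\le\delta2^{-j}\mu(I)$;
\item $\bigl|\int_I\phi_j\langle af,u(\xi_j)\rangle\bigr|\le\int_I\bigl(\delta2^{-j}+\kappa(\phi_{j-1}-\phi_j)\bigr)|f|$ for all $f\in Y$;
\item $\int_I(1-\phi_{j-1})\le\delta\mu(I)$.
\end{enumerate}
Then $Z_V$ is isomorphic to a complemented subspace of $Y$. The same holds if the constraint varies periodically with $j$.
\end{thm}

\begin{proof}
We realize $Z_V$ in $L^1(\cG_\infty;\R^l)$, with digits $\xi_j$. Constants $C$ do not depend on $\delta$. If $g=\sum_{j,I,v}c_{I,v}\one_Iv(\xi_j)$, then $\sum_{I,v}|c_{I,v}|\mu(I)\le C\|g\|_1$ on each level $j$. Hence (C1) provides an operator $B\colon Z_V\to Y$ with $\|Bg-bg\|_1\le C\delta\|g\|_1$.

For $f\in Y$, put $D_j=\E(\phi_jaf|\cG_j)-\E(\phi_jaf|\cG_{j-1})$. Then
\[
\sum_{j\le N}D_j=\E(\phi_Naf|\cG_N)-\E(\phi_0af)+\sum_{j\le N}\E\bigl((\phi_{j-1}-\phi_j)af\,\big|\,\cG_{j-1}\bigr),
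\]
which converges in $L^1$. Let $\phi_\infty=\lim\phi_j$. Summing (C2) over $u$, $I$ and $j$ gives
\[
\sum_j\|P_UD_j\|_1\le C\delta\|f\|_1+C\int(1-\phi_\infty)|f|.
\]
Thus $Af=\sum_jP_VD_j$ defines an operator $A\colon Y\to Z_V$, and
\[
\|Af-\E(af|\cG_\infty)+\E af\|_1\le C\delta\|f\|_1+C\int(1-\phi_\infty)|f|.
\]
By (C3), $\E(1-\phi_\infty|\cG_\infty)\le\delta$. Taking $f=Bg$ and using $ab=\Id$, we obtain $\|AB-\Id\|\le C\delta$. So $AB$ is invertible for small $\delta$.
\end{proof}

\begin{pro}\label{pro:suff}
If $V\preceq V'$, then $Z_V$ is isomorphic to a complemented subspace of $Z_{V'}$.
\end{pro}

\begin{proof}
Fix $\delta$ and $j$. By Remark~\ref{rem:finitary}, there is a map $\xi$ with law $p$ and arbitrarily small defect which is determined at a finite stopping time. Put $F_u=a^*u\circ\xi$. Stop at the first cylinder that has a successor on which the martingale of some $P_{V'}F_u$ exceeds $\delta2^{-j}$ in modulus, and let $E$ be the event that this happens. By Doob's inequality, we can achieve $|E|\le\delta2^{-j}\min p$, and also $\|P_{U'}(bv\circ\xi)\|_2\le\delta2^{-j}$.

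Let $\widetilde u$ be the stopped version of $P_{U'}F_u=F_u-P_{V'}F_u$. It has increments in $U'$, it is bounded by $\kappa=1+\max_u\|a^*u\|_\infty$, and $|\widetilde u-F_u|\le\delta2^{-j}$ outside $E$.

Carry this out for $j=1,2,\dots$ on consecutive blocks of digits. The blocks are independent and yield $\xi_j$, $E_j$ and $\widetilde u_j$. Put $\phi_j=\prod_{i\le j}(1-\one_{E_i})$. Then (C1) is clear, and (C3) follows from independence. The bounded function $\one_I\phi_{j-1}\widetilde u_j$ has increments in $U'$, so it annihilates $Z_{V'}$. Hence, for $f\in Z_{V'}$,
\[
\int_I\phi_j\langle af,u(\xi_j)\rangle=\int_I\phi_j\langle f,a^*u(\xi_j)-\widetilde u_j\rangle-\int_I(\phi_{j-1}-\phi_j)\langle f,\widetilde u_j\rangle,
\]
which gives (C2).
\end{proof}

\section{The Riesz product technique}\label{sec:riesz}

In this section we show that an $L^1$-bounded transform of rank-one increments is given by a matrix. A superscript $(j)$ always denotes the $j$-th of a sequence of independent copies. The first lemma is in the spirit of~\cite{Janson}.

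\begin{lem}\label{lem:riesz}
Let $h$ and $Y$ be mean zero random variables, where $|h|\le\frac12$ and $Y$ is integrable and $\R^l$-valued. Put $\sigma_n=\prod_{j\le n}(1+h^{(j)})$. If the martingale $\eta_n=\sum_{j\le n}\sigma_{j-1}Y^{(j)}$ is bounded in $L^1$, then $Y=rh$ for some $r\in\R^l$.
\end{lem}

\begin{proof}
Weight the law of each copy by the density $1+h$. Under the new product measure, $r_n=\eta_n/\sigma_n$ is an $L^1$-bounded martingale, so it converges almost surely. Therefore
\[
Y^{(n)}-r_{n-1}h^{(n)}=(r_n-r_{n-1})(1+h^{(n)})\to0.
\]
Since $r_{n-1}$ is independent of $(h^{(n)},Y^{(n)})$, we get $Y=rh$ almost surely for a random vector $r$ independent of $(h,Y)$. By Fubini's theorem, $r$ may be taken constant.
\end{proof}

Without the conditional expectation, the next lemma is a martingale form of Ornstein's non-inequality~\cite{Ornstein} and follows from~\cite{KK,KSW}. We need a version in which the output is only partly observed.

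Let $\zeta_1,\dots,\zeta_m$ be bounded mean zero random variables and let $\cG$ be a sub-$\sigma$-algebra. A bar denotes the conditional expectation with respect to all copies of $\cG$. We call $t=(t_1,\dots,t_m)$ \emph{admissible} if each $t_i$ is a finite sum $\sum_jg_{ij}\zeta_i^{(j)}$, where $g_{ij}$ is a polynomial in the first $j-1$ copies of $\zeta_1,\dots,\zeta_m$.

\begin{lem}\label{lem:ornstein}
Suppose that $\bar\zeta_i\ne0$ for all $i$. Let $w_i$ and $r_i$ be vectors in two normed spaces such that
\begin{equation}\label{eq:orn}
\E\Bigl\|\sum_i\bar t_ir_i\Bigr\|\le C\,\E\Bigl\|\sum_it_iw_i\Bigr\|\qquad\text{for all admissible }t.
\end{equation}
Then there is a linear map $a$ with $aw_i=r_i$ for all $i$.
\end{lem}

\begin{proof}
We use induction on the dimension of $\spn\{w_i\}$. If it is zero, then \eqref{eq:orn} gives $r_i=0$. Otherwise, say $w_1\ne0$ and $|\zeta_1|\le\frac12$, and choose a functional $\lambda$ with $\lambda(w_1)=1$. Replacing $r_i$ by $r_i-\lambda(w_i)r_1$ only changes $C$, so we may assume $r_1=0$. By the induction hypothesis, it suffices to prove \eqref{eq:orn} with $w_i-\lambda(w_i)w_1$ in place of $w_i$.

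Let $t$ be admissible. Write $\sum t_iw_i=sw_1+f$ with $\lambda(f)=0$, and put $\eta=\sum\bar t_ir_i$. We must show that $\|\eta\|_1\le C\|f\|_1$, and after scaling we have $|s|\le1$.

We build a new admissible family in $N$ rounds, starting from $\rho_0=1$. Round $n$ first adds $\rho_{n-1}$ times a fresh copy of $t$, with corresponding $s_n,f_n,\eta_n$. It then adds $\rho_{n-1}(1+s_n)(\sigma_n-1)$ to the first coordinate, where $\sigma_n$ is the product of $L_n$ fresh copies of $1+\zeta_1$. We put $\rho_n=\rho_{n-1}(1+s_n)\sigma_n$, which is a probability density. For this family, \eqref{eq:orn} reads
\[
\Bigl\|\sum_{n\le N}\bar\rho_{n-1}\eta_n\Bigr\|_1\le C\Bigl\|(\rho_N-1)w_1+\sum_{n\le N}\rho_{n-1}f_n\Bigr\|_1\le C(2\|w_1\|+N\|f\|_1).
\]
Each term on the left has norm $\|\eta\|_1$. Since $\bar\zeta_1\ne0$, the Riesz product $\bar\sigma_n$ tends to $0$ in probability as $L_n\to\infty$, and so does $\bar\rho_n\eta_{n+1}$. Choosing $L_1,L_2,\dots$ successively, we can therefore make the left side at least $N\|\eta\|_1-1$. Now divide by $N$ and let $N\to\infty$.
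\end{proof}

\section{Localization}\label{sec:loc}

In this section we extract a simulation from an arbitrary complemented embedding. Nothing is assumed about the target constraint.

\begin{thm}\label{thm:rigid}
Let $V=V^\circ$ be indecomposable and let $V'$ be any constraint. If there are bounded operators $B\colon Z_V\to Z_{V'}$ and $A\colon Z_{V'}\to Z_V$ with $AB=\Id$, then $V\preceq(V')^\circ$.
\end{thm}

\subsection{Young measures}

All limits in $k$ are taken along a fixed non-principal ultrafilter. Consider a countable family of uniformly integrable sequences in $L^1(\Omega')$. The joint laws of the point $y\in\Omega'$ and of their $k$-th terms converge to a measure $dy\,d\Pp_y$. In this way each sequence $f=(f_k)$ of the family becomes a random variable $f$ under $\Pp_y$. Enlarging the family does not change the laws already defined. We write $\E_y$ for the expectation under $\Pp_y$ and under its powers.

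Let $f$ be a finite tuple from the family. Let $F(y,t)$ be measurable in $y$, continuous in $t$, and bounded by $\psi(y)+C|t|$ with $\psi\in L^1$. Then
\begin{equation}\label{eq:young}
\lim_{k_1}\cdots\lim_{k_N}\int F(y,f_{k_1}(y),\dots,f_{k_N}(y))\,dy=\int\E_yF(y,f^{(1)},\dots,f^{(N)})\,dy.
\end{equation}
For $N=1$ this is the fundamental theorem on Young measures~\cite[Chapter~6]{Pedregal}, and the general case follows by applying it $N$ times. A weakly null sequence is uniformly integrable, and it satisfies $\E_yf=0$ for almost all $y$.

\subsection{Proof of Theorem~\ref{thm:rigid}}

Objects that depend linearly on a finite-dimensional parameter are put into the family for a basis of parameters, and are then extended by linearity.

\step{Step 1: The kernel of $B$}
For $v\in V$ and a cylinder $Q\subseteq\Omega$, the function $\one_Qv(x_k)$ lies in $Z_V$ for large $k$ and tends weakly to $0$. We start with the family of sequences
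\[
\beta^v(Q)=\bigl(B(\one_Qv(x_k))\bigr)_k.
\]
For large distinct $k_1,\dots,k_N$ we have $\|\one_Q\sum_jv(x_{k_j})\|_1\le\sqrt N\,|Q|\,\|v\|_2$. Hence \eqref{eq:young} gives
\[
\int\E_y\Bigl|N^{-1/2}\sum_{j\le N}\beta^v(Q)^{(j)}\Bigr|\,dy\le\|B\|\,|Q|\,\|v\|_2.
\]
The Marcinkiewicz-Zygmund inequality, the law of large numbers and Fatou's lemma yield $\int(\E_y|\beta^v(Q)|^2)^{1/2}dy\le C|Q|$. So, for almost all $y$, the additive set function $Q\mapsto\beta^v(Q)\in L^2(\Pp_y;\R^{l'})$ has bounded variation. Since cylinders are compact and open, it extends to a Borel measure $\beta^v_y$ on $\Omega$, and its variation satisfies
\begin{equation}\label{eq:var}
\int|\beta^v_y|(Q)\,dy\le C|Q|.
\end{equation}

\step{Step 2: The kernel of $A$}
Let $z=(z_k)$ be a member of the family which is weakly null in $Z_{V'}$, and let $\phi\in L^\infty(\Omega')$. Then $\dist(\phi z_k,Z_{V'})\to0$. Indeed, if $\phi$ depends on $n$ digits, then $\phi(z_k-\E_nz_k)\in Z_{V'}$, and the general case follows by uniform integrability. Thus $A(\phi z_k)$ is defined up to a norm null sequence.

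For $e\in L^2_0(p;\R^l)$, the left side of the following formula is bounded by $C\int|\phi|\,\E_y|z|\,dy$. It therefore has a density:
\begin{equation}\label{eq:alpha}
\lim_k\langle A(\phi z_k),\one_Qe(x_k)\rangle=\int\phi(y)\,\langle\alpha_y(z)(Q),e\rangle\,dy.
\end{equation}
The left side vanishes for $e\in U$, so $\alpha_y(z)(Q)\in V$. Testing with $\sum_{Q\in\cA_n}\one_Qe_Q(x_k)$, where the $e_Q$ are basis vectors with arbitrary signs, gives
\[
\sum_{Q\in\cA_n}|\alpha_y(z)(Q)|\le C\,\E_y|z|\qquad\text{for almost all }y.
\]
Let $\cZ_y$ be the closed span of all these $z$ in $L^1(\Pp_y;\R^{l'})$. We apply the last estimate to their rational linear combinations. For almost all $y$, it extends $\alpha_y$ to an operator of norm at most $C$ from $\cZ_y$ into the $V$-valued measures on $\Omega$.

\step{Step 3: A common atom}
Let $v$ run through an orthonormal basis of $V$. Since $AB=\Id$, formula \eqref{eq:alpha} gives
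\[
\dim V=\int\sum_v\sum_{Q\in\cA_n}\bigl\langle\alpha_y(\beta^v_y(Q))(Q),v\bigr\rangle\,dy.
\]
The integrand is dominated by $C\sum_v|\beta^v_y|(\Omega)$. We claim that, as $n\to\infty$, it converges to $\sum_{x\in\Omega}\tau(x,y)$, where
\[
\tau(x,y)=\sum_v\bigl\langle\alpha_y(\beta^v_y\{x\})\{x\},v\bigr\rangle.
\]
By the Radon-Nikod\'ym property of Hilbert space, $\beta^v_y$ is a limit in variation of finite sums of measures $z\cdot m$, with $z\in\cZ_y$ and $m$ scalar. The claim thus reduces to the fact that $\sum_{Q\in\cA_n}m(Q)m'(Q)\to\sum_xm\{x\}m'\{x\}$ for finite measures $m,m'$.

The function $\tau$ is Borel, being a pointwise limit of the same expressions with $Q_n(x)$ in place of $\{x\}$. For each $y$ it is non-zero for at most countably many $x$. By the Lusin-Novikov theorem, there are a set $G\subseteq\Omega'$ of positive measure and a Borel map $\pi\colon G\to\Omega$ with $\tau(\pi y,y)\neq0$. For $y\in G$, define $B_y\colon V\to\cZ_y$ and $A_y\colon\cZ_y\to V$ by
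\[
B_yv=\beta^v_y\{\pi y\},\qquad A_yz=\alpha_y(z)\{\pi y\}.
\]
Then
\begin{equation}\label{eq:trace}
\tr(A_yB_y)\ne0,\qquad y\in G.
\end{equation}

Since $B_y\ne0$, estimate \eqref{eq:var} shows that the law of $\pi$ is absolutely continuous. Extend $\pi$ to $\Omega'$ keeping this property, and put $\xi_k=x_k\circ\pi$. Then $h\circ\xi_k$ is weakly null for each $h\in L^2_0(p)$. We add $\xi=(\xi_k)$ to the family. Its law under almost every $\Pp_y$ is $p$.

\step{Step 4: Test sequences}
For a linear map $L$ on $L^2_0(p')$ and $h\in L^2_0(p)$, add the sequence $\zeta(L,h)=(T_L(h\circ\xi_k))_k$ to the family. As $L$ and $h$ run through bases, the $k$-th terms form one vector-valued martingale, bounded in $L^2$ uniformly in $k$. For $M=2,4,8,\dots$, stop it at the first cylinder that has a successor on which its modulus exceeds $M$.

This gives bounded weakly null sequences $\zeta^M(L,h)$, which we also add. By Doob's inequality, they are within $C/M$ of $\zeta(L,h)$ in $L^1$. Hence $\zeta^M(L,h)\to\zeta(L,h)$ in $L^1(\Pp_y)$ for almost all $y$. For vector-valued $L$ we use the same notation coordinatewise.

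Fix a basis $(w'_i\otimes h'_i)$ of $(V')^\circ$, and let $L_i$ be the orthogonal projection onto $\R h'_i$. The sequences $w'_i\,\zeta^M(L_i,h)$ are weakly null in $Z_{V'}$, and we include them in the definition of $\cZ_y$.

A weakly null sequence in $Z_{V'}$ and a bounded sequence with increments in $U'$ are asymptotically orthogonal on each cylinder. So, for almost all $y$,
\begin{equation}\label{eq:orth}
\E_y\langle z,\zeta^M(L,h)\rangle=0\qquad\text{if }z\in\cZ_y\text{ and }L\text{ takes values in }U'.
\end{equation}

\step{Step 5: $B_y$ is a matrix}
Let $v^i=w_i\otimes h_i$ be a basis of $V$ with $|h_i|\le\frac12$. Consider a function $f=\sum_{i,j}g_{ij}(s_1,\dots,s_{j-1})v^i(s_j)$ on $\Xi^N$. We claim that
\begin{equation}\label{eq:B}
\int_G\E_y\Bigl|\sum_{i,j}g_{ij}(\xi^{(1)},\dots,\xi^{(j-1)})\,(B_yv^i)^{(j)}\Bigr|\,dy\le\|B\|\,\|f\|_1.
\end{equation}
For $F\in Z_V$ with $\E_nF=0$, put
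\[
S_nF=\sum_{Q\in\cA_n}\one_{G\cap\pi^{-1}Q}\,B(\one_QF).
\]
Then $\|S_nF\|_1\le\|B\|\|F\|_1$. If $g$ depends on finitely many digits, \eqref{eq:young} gives
\[
\lim_k\bigl\|S_n(g\,v^i(x_k))-(g\circ\pi)S_n(v^i(x_k))\bigr\|_1\le2\|g\|_\infty\varepsilon_n,
\]
where
\[
\varepsilon_n=\sum_i\int_G|\beta^{v^i}_y|\bigl(Q_n(\pi y)\setminus\{\pi y\}\bigr)\,dy\longrightarrow0.
\]
Apply this to each term of $F=f(x_{k_1},\dots,x_{k_N})$, and take the iterated limit \eqref{eq:young}. We obtain \eqref{eq:B} with $\beta_y^{v^i}(Q_n(\pi y))$ in place of $B_yv^i$, up to an error $C_f\varepsilon_n$. Letting $n\to\infty$ proves the claim.

Now take $f=w_i(\prod_{j\le N}(1+h_i(s_j))-1)$, which has norm at most $2|w_i|$. By monotone convergence, Lemma~\ref{lem:riesz} applies for almost all $y\in G$. It gives $B_yv^i=r_i(y)h_i(\xi)$ with $r_i\in L^1(G;\R^{l'})$. Then \eqref{eq:B} becomes the hypothesis of Lemma~\ref{lem:ornstein} for $\zeta_i=h_i$ and the full $\sigma$-algebra. We conclude that there are matrices $b_y$ with
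\begin{equation}\label{eq:b}
B_yv=b_y\,v(\xi),\qquad v\in V,\quad\text{for almost all }y\in G.
\end{equation}

\step{Step 6: An inequality for $A_y$}
A bar now denotes the conditional expectation given the copies of $\xi$. We claim that, for almost all $y\in G$,
\begin{equation}\label{eq:A}
\E_y\Bigl|\sum_{i,j}\bar g_{ij}\,(A_yz_i)(\xi^{(j)})\Bigr|\le\|A\|\,\E_y\Bigl|\sum_{i,j}g_{ij}\,z_i^{(j)}\Bigr|.
\end{equation}
Here $j\le N$, the $z_i$ are finitely many elements of $\cZ_y$, and $g_{ij}$ is a polynomial in the first $j-1$ copies of the bounded variables $h(\xi)$ and $\zeta^M(L,h)$. By density and countability, it suffices to treat fixed polynomials and fixed rational combinations $z_i$ of the sequences generating $\cZ_y$.

Let $Q\in\cA_n$, let $R\subseteq G\cap\pi^{-1}Q$ be measurable, and let $\psi\colon\Xi^N\to\R^l$ satisfy $|\psi|\le1$. Denote the increments of $\psi$ by $\psi_j(s_1,\dots,s_{j-1})\in L^2_0(p;\R^l)$. Let $\widetilde g_{ij}$ be the function on $\Omega'$ obtained by evaluating $g_{ij}$ at the terms with indices $k_1,\dots,k_{j-1}$. By \eqref{eq:young}, the iterated limit of
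\[
\Bigl\langle\sum_{i,j}A(\one_R\,\widetilde g_{ij}\,z_{i,k_j}),\ \one_Q\,\psi(x_{k_1},\dots,x_{k_N})\Bigr\rangle
\]
is at most the integral over $R$ of the right side of \eqref{eq:A}.

Expand $\psi$ into its mean and its martingale differences. In a product of terms of different levels, the later one tends weakly, or weak$^*$, to $0$ while the other is fixed. So only equal levels contribute. By \eqref{eq:alpha}, the limit in $k_j$ of the term with indices $i,j$ is
\[
\int_R\widetilde g_{ij}(y)\int_Q\bigl\langle\psi_j(x_{k_1},\dots,x_{k_{j-1}}),\,d\alpha_y(z_i)(x)\bigr\rangle\,dy.
\]
Replace the inner integral by its atom at $\pi y$. The total error is at most
\[
C\int_R\sum_i|\alpha_y(z_i)|(Q\setminus\{\pi y\})\,dy,
\]
with $C$ independent of $Q$ and $R$. By \eqref{eq:young}, the sum of the atomic terms has the iterated limit
\[
\int_R\E_y\Bigl\langle\sum_{i,j}\bar g_{ij}\,(A_yz_i)(\xi^{(j)}),\ \psi(\xi^{(1)},\dots,\xi^{(N)})\Bigr\rangle\,dy.
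\]
As $R$ is arbitrary, the resulting inequality holds for the integrands almost everywhere. Let $n\to\infty$, so that the error disappears, and take the supremum over a countable dense set of $\psi$. This proves \eqref{eq:A}.

\step{Step 7: $A_y$ is a matrix}
Put
\[
\Gamma_y(L,h)=\E_y[\zeta(L,h)\,h(\xi)].
\]
This is linear in $L$ and quadratic in $h$, with finitely many coefficients that are integrable in $y$. From now on, fix $y\in G$ outside all the null sets above, such that the averages of these coefficients over the cylinders containing $y$ converge to their values at $y$. Write $b=b_y$.

Consider the following elements $w'\zeta$ of $\cZ_y$, all with $\zeta$ bounded:
\[
bw_i\,h_i(\xi)\qquad\text{and}\qquad w'_i\,\zeta^M(L_i,h).
\]
We regard $\bar\zeta$ as a function on $\Xi$. Scale $\zeta$ so that $|\zeta|\le\frac12$, and insert the Riesz products of $\zeta$ into \eqref{eq:A}. Lemma~\ref{lem:riesz} shows that $A_y(w'\zeta)=r\otimes\bar\zeta$ for some $r\in\R^l$. Thus \eqref{eq:A} is the hypothesis of Lemma~\ref{lem:ornstein} for any finitely many of these elements with $\bar\zeta\ne0$. Since $\R^{l'}$ is finite-dimensional, we obtain a single matrix $a$ with
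\[
A_y(w'\zeta)=aw'\otimes\bar\zeta
\]
for all of them.

In particular, \eqref{eq:b} gives $A_yB_yv=abv$ for $v\in V$. By \eqref{eq:trace} and Remark~\ref{rem:fitting}, the matrix $ab$ is invertible, and it maps $V$ onto $V$. Replacing $a$ by $(ab)^{-1}a$, we have
\begin{equation}\label{eq:a}
ab=\Id\qquad\text{and}\qquad aw'_i\otimes\overline{\zeta^M(L_i,h)}\in V\quad\text{for all }i,h,M.
\end{equation}

\step{Step 8: The simulation}
Let $R_m\subseteq\Omega'$ be the cylinder of length $m$ containing $y$. Restriction to $R_m$ commutes with $T_L$ up to an additive constant, which tends to $0$ along $h\circ\xi_k$. By \eqref{eq:young} and the choice of $y$, we can pick $k_m$ such that the maps $\xi^m=\xi_{k_m}|_{R_m}$, regarded as maps on $\Omega'$, have laws tending to $p$ and satisfy
\begin{equation}\label{eq:gamma}
\|T_L(h\circ\xi^m)\|_2^2=\langle T_{L^*L}(h\circ\xi^m),h\circ\xi^m\rangle\longrightarrow\Gamma_y(L^*L,h)
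\end{equation}
for all $h$ and all scalar or vector-valued $L$.

Let $u\in U$ and $h=\langle w'_i,a^*u\rangle$. By \eqref{eq:a},
\[
\Gamma_y(L_i,h)=\lim_M\bigl\langle aw'_i\otimes\overline{\zeta^M(L_i,h)},u\bigr\rangle=0.
\]
By \eqref{eq:gamma}, this means that $\sum_n\E\langle d_n(a^*u\circ\xi^m),w'_i\otimes h'_i\rangle^2\to0$ for each $i$. Hence $P_{(V')^\circ}(a^*u\circ\xi^m)\to0$.

Next, let $Le=P_{U'}(bw_i\otimes e)$. By \eqref{eq:orth} and \eqref{eq:b},
\[
\Gamma_y(L^*L,h_i)=\lim_M\E_y\bigl\langle bw_i\,h_i(\xi),\zeta^M(L,h_i)\bigr\rangle=0.
\]
So $T_L(h_i\circ\xi^m)\to0$. This property depends only on the kernel $V'_{bw_i}$ of $L$, which is the same for $V'$ and for $(V')^\circ$. Thus the distance in $L^2$ from $bv^i\circ\xi^m$ to $Z_{(V')^\circ}$ tends to $0$. We have shown that $V\preceq(V')^\circ$. \qed

\subsection{Proof of Theorem~\ref{A}}

Necessity follows from Theorem~\ref{thm:rigid}, applied to each indecomposable summand. Sufficiency and the statement about isomorphisms follow from Proposition~\ref{pro:suff} and Remark~\ref{rem:l1}.

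Suppose that $V\preceq V'$ and $w\otimes h\in V$ with $h\ne0$. Then $P_{U'}(bw\,h\circ\xi_m)\to0$, so the map $e\mapsto P_{U'}(bw\otimes e)$ is not injective. Thus $b\Lambda_V\subseteq\Lambda_{V'}$. If also $V'\preceq V$, with matrix $b'$, then $l=l'$ and $c=b'b$ is invertible. The decreasing sequence of algebraic sets $c^n\Lambda_V$ stabilizes, so $c\Lambda_V=\Lambda_V$. Since $c\Lambda_V\subseteq b'\Lambda_{V'}\subseteq\Lambda_V$, we get $b\Lambda_V=\Lambda_{V'}$. \qed

\section{Isomorphic structure of the scalar spaces}\label{sec:scalar}

All constraints in this section are scalar. By Theorem~\ref{A}, we have to classify them up to mutual simulation, which we denote by $\sim$.

\subsection{Reduction to primes}

\begin{lem}\label{lem:exist}
If $V$ is proper and $\cP$ is its set of prime factors, then $V\sim V_\cP$.
\end{lem}

\begin{proof}
Let $S$ be a non-trivial module. Collapsing $S$ simulates $V/S$, and waiting for the first digit in $S$ simulates $V|S$. Conversely, read a digit of $V/S$ and, if it is the collapsed point, replace it by a digit of $V|S$. This simulates $V$. All three maps have defect zero, so $V\sim(V/S)*(V|S)$.

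By induction and Lemma~\ref{lem:concat}, it remains to show that a proper $V$ simulates every two-point constraint, with weights $t$ and $1-t$, say. Choose $0\ne v\in V$ with $|v|\le1$. The martingale
\[
M_0=t,\qquad M_n=M_{n-1}+M_{n-1}(1-M_{n-1})v(x_n)
\]
converges to the indicator of a set of measure $t$. This indicator simulates the full two-point constraint. Using $0\ne u\in U$ instead of $v$, we simulate the zero constraint.
\end{proof}

\subsection{The geometry of a prime}

In this subsection $V$ is prime. For a signed measure $\rho$ of mass one on $\Xi$, define a bilinear form on $V\times U$ by
\[
\Phi(\rho)(v,u)=\rho(vu)-\rho(v)\rho(u).
\]
Let $\cM$ be the set of probabilities $\rho$ with $\Phi(\rho)=0$. It contains $p$ and the point masses, which we call \emph{vertices}. For $m$ of mass zero,
\begin{equation}\label{eq:quad}
\Phi(\rho+m)=\Phi(\rho)+D\Phi_\rho(m)-m|_V\otimes m|_U.
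\end{equation}
Put $V_\rho=\{v-\rho(v):v\in V\}$, and define $U_\rho$ similarly. Then $D\Phi_\rho(m)=0$ means that $m(vu)=0$ for all $v\in V_\rho$ and $u\in U_\rho$. If $\rho\in\cM$ has full support, then $L^2_0(\rho)$ is the orthogonal sum of $V_\rho$ and $U_\rho$.

\begin{lem}\label{lem:M}
\begin{enumerate}[(a)]
\item Each $\rho\in\cM$ is a vertex or has full support.
\item Distinct points of $\cM$ differ both on $V$ and on $U$.
\item For $\rho\in\cM$, the kernel of $D\Phi_\rho$ has dimension at most one, and its non-zero elements vanish neither on $V$ nor on $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $v+u$ is constant on the support of $\rho$, then the variance of $v$ under $\rho$ equals $-\Phi(\rho)(v,u)=0$. So the support is a module.

(b) Otherwise, by \eqref{eq:quad}, $\Phi$ vanishes on the line through the two points. By (a), this line leaves the simplex at two vertices. Their midpoint contradicts (a), since $\#\Xi\ge3$.

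(c) First let $\rho$ have full support. If a non-zero $m$ in the kernel vanished on $V$ or on $U$, then $\rho+tm\in\cM$ for small $t$, contrary to (b). Let $m=h\rho$ and $m'=h'\rho$ be in the kernel. For $v\in V_\rho$ and $u\in U_\rho$, we have $hv\in V_\rho+\R$ and $h'u\in U_\rho+\R$. Hence $\rho(hh'vu)=m(v)m'(u)$. By symmetry, $m|_V\otimes m'|_U=m'|_V\otimes m|_U$, so $m$ and $m'$ are proportional.

Now let $\rho=\delta_i$. Then $V_\rho+U_\rho$ consists of all functions vanishing at $i$. Let $m\ne0$ be in the kernel, and put $S=\{j\ne i:m_j\ne0\}$. If $v\in V_\rho$ and $u\in U_\rho$ satisfy $v=-u$ on $S$, then the measure $vm$ annihilates both $U_\rho$ and $V_\rho$, so $v=0$ on $S$. Thus $S\cup\{i\}$ is a module, and $S=\Xi\setminus\{i\}$. Since this holds for each non-zero $m$, the kernel has dimension at most one.

Suppose finally that $m$ vanishes on $U$, and write $\one_S=v+u$ with $v\in V_\rho$, $u\in U_\rho$. Then $um$ annihilates both spaces, so $u=0$. This makes $S$ a non-trivial module, which is impossible. The same argument applies with $V$ in place of $U$.
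\end{proof}

\begin{lem}\label{lem:small}
For each $\rho^*\in\cM$ there are $\delta,C_1,C_2>0$ with the following property. Let $\rho$ be a random probability with $|\rho-\rho^*|\le\delta$, and put $m=\rho-\E\rho$ and $K=\E(m|_V\otimes m|_U)$. Then
\[
\E|m|^2\le C_1\bigl(\E|\Phi(\rho)|^2-|\Phi(\E\rho)|^2\bigr)+C_2|K|.
\]
\end{lem}

\begin{proof}
All norms are Euclidean. The quantity $\E|D\Phi_{\rho^*}(m)|^2+|K|$ is a continuous homogeneous function of the covariance matrix of $m$. By Lemma~\ref{lem:M}(c), it vanishes only at zero, so it dominates a multiple of $\E|m|^2$.

Put $\Delta=\Phi(\rho)-\Phi(\E\rho)$. By \eqref{eq:quad}, $\Delta=D\Phi_{\rho^*}(m)+O(\delta|m|)$ and $\E\Delta=-K$. For small $\delta$ we get $\E|m|^2\le C_1(\E|\Delta|^2+|K|)$. It remains to note that
\[
\E|\Delta|^2=\E|\Phi(\rho)|^2-|\Phi(\E\rho)|^2+2\langle\Phi(\E\rho),K\rangle.\qedhere
\]
\end{proof}

\begin{dfn}
A \emph{move} from $V$ to a constraint $V'$ is a family $(\rho^k)_{k\in\Xi'}$ in $\cM$, called its \emph{rows}, such that the stochastic matrix $Rf(k)=\rho^k(f)$ maps $V$ into $V'+\R$ and $U$ into $U'+\R$. Its \emph{barycenter} is $R^*p'$. It is \emph{constant} if all rows agree.
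\end{dfn}

By the formula of total covariance, $R^*$ maps the set $\cM'$ belonging to $V'$ into $\cM$. So the barycenter lies in $\cM$, and moves can be composed. If we choose a row at random according to $p'$, then $K=0$. Hence Lemma~\ref{lem:small} gives:
\begin{equation}\label{eq:nosmall}
\text{a move with all rows sufficiently close to a given }\rho^*\in\cM\text{ is constant.}
\end{equation}

\begin{lem}\label{lem:moves}
Every non-constant move $R$ from a prime is an injective matrix. If $V'$ is prime, and $R$ from $V$ to $V'$ and $R'$ from $V'$ to $V$ are non-constant moves, then $R$ is a permutation matrix.
\end{lem}

\begin{proof}
The barycenter $\rho$ is not a vertex, so it has full support. We work in $L^2(\rho)$ and write $\rho^k=(1+h_k)\rho$. The condition $\rho^k\in\cM$ reads
\begin{equation}\label{eq:hk}
\langle h_kv,u\rangle=\langle h_k,v\rangle\langle h_k,u\rangle,\qquad v\in V_\rho,\ u\in U_\rho.
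\end{equation}
Since $K=0$, the operator $\sum_kp'_k\,h_k\otimes h_k$ preserves $V_\rho$ and $U_\rho$. Its kernel $N$ in $L^2_0(\rho)$, which is the orthogonal complement of the $h_k$, therefore splits as $N_V\oplus N_U$. We must show that $N=0$.

Let $v\in N_V$. By \eqref{eq:hk}, $h_kv\in V_\rho$. Applying \eqref{eq:hk} to $h_j$ and $h_kv$ gives
\[
\langle h_jh_kv,u\rangle=\rho(h_jh_kv)\langle h_j,u\rangle.
\]
The left side is symmetric in $j$ and $k$. By Lemma~\ref{lem:M}(b), it follows that $\rho(h_jh_kv)=0$ if $h_j\ne h_k$. Since $\sum_jp'_jh_j=0$, this also holds if $h_j=h_k$. Thus $h_kN_V\subseteq N_V$, and likewise $h_kN_U\subseteq N_U$.

Let $S$ be an atom of the partition generated by the $h_k$. Its indicator is a polynomial in the $h_k$, so it preserves $N_V$ and $N_U$. Every mean zero function supported in $S$ lies in $N$, and hence its components in $V_\rho$ and $U_\rho$ are supported in $S$. So $S$ is a module. Since the move is not constant, $S\ne\Xi$. Thus each $S$ is a singleton, and $\one_SN\subseteq N\subseteq L^2_0(\rho)$ forces $N=0$.

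For the second claim, $R$ and $R'$ are injective, hence square. The powers of $T=R'R$ are injective moves, and any limit point of them is a move. By \eqref{eq:nosmall} it is not constant, so it is invertible. Therefore $|\det T|=1$. By Hadamard's inequality, a stochastic matrix has determinant of modulus at most one, with equality only for permutation matrices. So $R$ is a permutation matrix.
\end{proof}

\subsection{Simulations of a prime}

Let $V$ be prime and let $\cP$ be a finite set of primes. We take $V_\cP$ as the target constraint, and read each of its digits as a string of digits, one for each concatenated constraint. Let $\cR(V,\cP)$ be the set of limits of laws of maps $\xi_m$ with values in $\Xi$ and $\df(\xi_m)\to0$. Thus $V\preceq V_\cP$ means that $p\in\cR(V,\cP)$. By the proof of Lemma~\ref{lem:concat}, this set depends only on the $\sim$-class of $V_\cP$.

The next proposition describes $\cR(V,\cP)$ as a martingale hull, in the spirit of~\cite{AH}. It shows that approximate simulations of a prime can be made exact.

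\begin{pro}\label{pro:hull}
Put $\cR=\cR(V,\cP)$.
\begin{enumerate}[(a)]
\item We have $\cR\subseteq\cM$. Each point of $\cR$ other than a vertex is the barycenter of a non-constant move from $V$ to a member of $\cP$, with rows in $\cR$.
\item Every subset of $\cM$ with the property in \textup{(a)} is contained in $\cR$.
\item If $R$ is a move from $V$ to a prime $V'$ with rows in $\cR$, then $R^*\cR(V',\cP)\subseteq\cR$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) Let $(\xi_m)$ witness $\rho^*\in\cR$. Let $\rho_n$ be the conditional law of $\xi_m$ given $n$ digits, and let $K_n$ be the conditional covariance $K$ of its $n$-th step. The increments of $v\circ\xi_m$ and $u\circ\xi_m$ lie in orthogonal spaces, up to errors controlled by the defect. So the Cauchy-Schwarz inequality gives $\E\sum_n|K_n|\le C\df(\xi_m)^{1/2}$.

By \eqref{eq:quad}, $\Phi(\rho_n)+\sum_{j\le n}K_j$ is a martingale. Moreover, $\rho_n$ tends to a vertex. Hence
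\begin{equation}\label{eq:phi}
\E|\Phi(\rho_\tau)|\le\E\sum_n|K_n|\longrightarrow0\qquad(m\to\infty),
\end{equation}
uniformly over stopping times $\tau$. With $\tau=0$ we see that $\rho^*\in\cM$.

Suppose that $\rho^*$ is not a vertex. Take $\delta$ from Lemma~\ref{lem:small}, smaller than the distance from $\rho^*$ to the vertices. Let $\tau$ be the first time at which the current cylinder has a successor whose conditional law is more than $\delta$ away from $\rho^*$. It is almost surely finite. Summing Lemma~\ref{lem:small} over the steps before $\tau$ and using \eqref{eq:phi}, we get $\E|\rho_\tau-\rho^*|^2\to0$.

The defect of the restriction of $\xi_m$ to the cylinder at time $\tau$ has expectation at most $\df(\xi_m)$. So we can choose such cylinders $I_m$ on which $\rho_\tau\to\rho^*$ and the restricted defect tends to $0$. Pass to a subsequence along which the next digit always belongs to the same constraint $V'$, and the conditional laws on the successors of $I_m$ converge.

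The limits $\rho^k$ belong to $\cR$, because the defects on the successors tend to $0$; a shift in the periodic pattern of digits is undone by prefixing unused digits. They form a move to $V'$, because the contribution of the first digit to the restricted defect tends to $0$. This move has barycenter $\rho^*$, and it is not constant by the choice of $\tau$. By Lemma~\ref{lem:moves}, $\#\Xi'\ge3$, so $V'\in\cP$.

(b) Start from a point of the given subset. Wait for a digit of the appropriate constraint, perform the corresponding move, and repeat until a vertex is reached. This defines a bounded martingale in $\cM$. It converges, and its conditional variances are summable. By \eqref{eq:nosmall}, it almost surely makes only finitely many moves, so it ends at a vertex $\delta_\xi$. The map $\xi$ has the required law and defect zero.

(c) First produce $k\in\Xi'$ from a finite block of digits, with law close to $\rho'\in\cR(V',\cP)$ and small defect. Then produce $\xi$ from the remaining digits, with law close to $\rho^k$ and small defect. The decomposition $f(\xi)=Rf(k)+(f(\xi)-\rho^k(f))$, for $f$ in $V$ or $U$, shows that the total defect is small.
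\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Existence follows from Lemma~\ref{lem:exist} by discarding redundant primes. By Proposition~\ref{pro:hull}(a), $V_\emptyset$ simulates no prime, so each singleton is irredundant.

For uniqueness, let $\cP$ and $\cP'$ be irredundant with $V_\cP\sim V_{\cP'}$, and suppose that $V\in\cP\setminus\cP'$. Put $\cR=\cR(V,\cP)=\cR(V,\cP')$. We claim that each $\rho\in\cR$ other than a vertex is the barycenter of a non-constant move to a member of $\cP\setminus\{V\}$, with rows in $\cR$. Since $p\in\cR$, Proposition~\ref{pro:hull}(b) then gives $V\preceq V_{\cP\setminus\{V\}}$, a contradiction.

Proposition~\ref{pro:hull}(a) provides such a move $R_0$ to a member of $\cP$, and we may assume that this member is $V$. Then $R_0$ is a permutation matrix by Lemma~\ref{lem:moves}. The proposition also provides such a move $R$ to some $V'\in\cP'$. The matrix $R$ is not a permutation, since otherwise $RR_0^{-1}$ would identify $V$ with $V'$.

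Finally, since $p'\in\cR(V',\cP)$, there is a non-constant move $R'$ from $V'$ to some $V''\in\cP$, with barycenter $p'$ and rows in $\cR(V',\cP)$. The move $R'R$ is injective and has barycenter $\rho$. Its rows lie in $\cR$ by Proposition~\ref{pro:hull}(c). As $R$ is not a permutation, Lemma~\ref{lem:moves} shows that $V''\ne V$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Each level set of $h$ is a module $S$ with $V|S=0$, and $\{h\ne0\}$ is a module $S$ with $V/S=0$. Zero constraints have no prime factors. So, to find the prime factors, we may assume that $h$ is injective and nowhere zero. If $S$ is then a module with at least two points, some mean zero function supported in $S$ is not orthogonal to $h$. Hence $h$ is supported in $S$, and $S=\Xi$. This reduced constraint is therefore prime if $h$ has at least three non-zero values. If $h$ has two, then $\cP(V)=\emptyset$.

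(ii) For each $S$ with $2\le\#S<q$, the subspaces having $S$ as a module form a proper algebraic subset of the Grassmannian. So almost every $V$ is prime. If $Z_{V'}\simeq Z_V$, then $V'$ is proper by (iii), and $V$ is one of its factors. Since both live on $q$ points, no splitting took place.

(iii) Suppose that $Z_V\simeq L^1$. Then $Z_V$ has the Dunford-Pettis property, so $V=V^\circ$ by~\cite[Theorem~5.2]{Pham1}. By Theorem~\ref{A}, the full two-point constraint simulates each indecomposable summand. Since $b$ is injective, the summand is scalar. Since $P_{V'}$ only subtracts the mean, the summand has $U=0$. The converse is clear.
\end{proof}

\section{Laminate martingales}

In this section we prove Theorem~\ref{C}. Note that $Z_\Theta=Z_V$, where $V$ is the concatenation of the constraints $\spn\{\theta_i\otimes\varepsilon_i\}$, $1\le i\le m$, and the $\varepsilon_i$ are independent signs. This constraint is spanned by rank-one elements, and its wave cone is $\bigcup_i\R\theta_i$. A matrix preserves $V$ exactly when each $\theta_i$ is an eigenvector. So $V$ is indecomposable if $\Theta$ is connected.

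\begin{proof}[Proof of Theorem~\ref{C}]
(i) Let $Y\subseteq L^1((0,1)^d;\R^d)$ be the space of gradients. By the Poincar\'e inequality, it is isomorphic to a hyperplane of $W^{1,1}((0,1)^d)$. We use the classical lamination construction (see~\cite{Pedregal}) to verify the hypotheses of Theorem~\ref{thm:transfer}, with $a=b=\Id$ and $\kappa=0$.

Let $r(t)=\operatorname{sign}\sin2\pi t$, and start with a smooth cut-off function $\phi_0$. Assume inductively that, for each atom $I$ of $\cG_{j-1}$, the function $\psi_I=\phi_{j-1}\one_I$ is smooth with compact support in the cube, and that (C3) holds strictly. Choose a smooth $\frac12$-periodic function $0\le\chi\le1$ which vanishes near the jumps of $r$ and has mean close to $1$. On $I$, put
\[
\ell(x)=N\langle\theta_j,x\rangle+t_I,\qquad \xi_j=r\circ\ell,\qquad\phi_j=\psi_I\cdot\chi\circ\ell.
\]
By the intermediate value theorem, we can choose $t_I$ so that $\xi_j$ has mean zero on $I$. The $\xi_j$ are then independent signs. For large $N$, the inductive assumptions hold at the next level.

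For (C1), let $\psi$ be smooth and close to $\one_I$ in $L^1$, and let $S$ be a periodic primitive of $r$. Then
\[
\nabla(N^{-1}\psi\,S\circ\ell)=\psi\,\theta_j\,r\circ\ell+O(1/N).
\]
For (C2), the elements of $U$ at level $j$ are $\eta\otimes\varepsilon_j$ with $\eta\perp\theta_j$. Let $H$ be a periodic primitive of $\chi r$, and put $\Psi=N^{-1}\psi_I\,H\circ\ell$. The field
\[
\eta\,\partial_{\theta_j}\Psi-\theta_j\,\partial_\eta\Psi=\one_I\bigl(\phi_j\xi_j\eta+O(1/N)\bigr)
\]
is divergence free and compactly supported, so it annihilates $Y$. Both conditions follow for large $N$.

(ii) Necessity follows from the statement on wave cones in Theorem~\ref{A}. Conversely, an invertible linear map on the values does not change the isomorphic type. Neither does reordering $\Theta$, by Lemma~\ref{lem:concat} and Theorem~\ref{A}. Four directions in a plane have a cross-ratio, which gives continuum many types.

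(iii) Suppose that $W^{1,1}((0,1)^d)$ embeds complementably into $Z_{V'}$. Take $m\ge\max(3,\#\Xi')$ directions in $\R^2\subseteq\R^d$, and regard $V$ as $\R^2$-valued. By (i) and Theorem~\ref{thm:rigid}, there is a simulation $a,b,(\xi_k)$ of $V$ by $(V')^\circ$. Along a subsequence, the limits
\[
S_i=\lim_k\sum_n\E\bigl[d_n(\varepsilon_i\circ\xi_k)\otimes d_n(\varepsilon_i\circ\xi_k)\bigr],\qquad1\le i\le m,
\]
exist. They are positive operators of trace one on $L^2_0(p')$. Since $\theta_i\otimes\varepsilon_i\in V$, the range of $S_i$ lies in $V'_{b\theta_i}$.

For $j\ne i$, choose $\eta\perp\theta_i$ with $\langle\eta,\theta_j\rangle=1$. Then $\eta\otimes\varepsilon_i\in U$ and $\langle a^*\eta,b\theta_j\rangle=1$. So the range of $S_i$ is orthogonal to $V'_{b\theta_j}$, and hence to the range of $S_j$. We have found $m$ mutually orthogonal non-zero subspaces in a space of dimension $\#\Xi'-1$, which is impossible.
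\end{proof}

\end{document}
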